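\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,theorem}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rev}{\mathrm{rev}}

\title{Estimating the complete periodogram: Sharp rates and the smallest possible bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complete periodogram is an unbiased version of the periodogram that depends on unknown linear predictors. Das, Subba Rao and Yang estimate it by fitting an AR$(p)$ model to $n$ observations. For $p^3/n\to0$ they bound the mean and variance of a truncated expansion of the estimation error by $O(p^3/n^2)$ and $O(p^4/n^2)$. In this paper, we reduce both bounds to $O(p^2/n^2)$ and show that both are then sharp. Given enough moments, the new bounds hold for the error itself, with no truncation, for all $p\le n^{1-\epsilon}$. If the autocovariances satisfy $\sum_r|r|^K|c(r)|<\infty$ with $K>1$, the resulting root mean squared error is $n^{-2K/(2K+1)}$, which we prove is the minimax rate. The worst case bias of this estimator cannot go below the order $n^{-2K/(K+1)}$. We therefore introduce a recentred estimator whose bias can be as small as $n^{-K}$. No estimator has a bias of smaller order, and at every attainable level of bias the recentred estimator has the optimal order of error.
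\end{abstract}

\section{Introduction}

The periodogram has been the starting point of frequency domain methods for more than a century, and its bias has been a concern for much of that time. Let $\{X_t\}_{t\in\mathbb Z}$ be a real, zero mean, stationary time series with autocovariance $c(r)$ and spectral density $f(\omega)=\sum_rc(r)e^{ir\omega}$. The discrete Fourier transform (DFT) and periodogram of $X_1,\ldots,X_n$ are
\[
J_n(\omega)=n^{-1/2}\sum_{t=1}^nX_te^{it\omega},\qquad I_n(\omega)=|J_n(\omega)|^2 .
\]
In general $I_n(\omega)$ has a bias of order $n^{-1}$. For smooth $f$, tapering lowers this to $n^{-2}$ \citep{dah88}. Corrections for the bias of smoothed estimators can be found in \cite{pr95} and \cite{asc24}.

\cite{sy21} observed that the bias can be removed altogether by prediction. Write $\widehat X_{\tau,n}$ for the projection of $X_\tau$ on the span of $X_1,\ldots,X_n$. The predictive DFT and the complete periodogram are
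\[
\widehat J_n(\omega;f)=n^{-1/2}\sum_{\tau\notin\{1,\ldots,n\}}\widehat X_{\tau,n}e^{i\tau\omega},\qquad
I_n(\omega;f)=\big[J_n(\omega)+\widehat J_n(\omega;f)\big]\overline{J_n(\omega)} .
\]
Since $\Ex[\widehat X_{\tau,n}X_t]=c(t-\tau)$ for $1\le t\le n$, we have
\begin{equation}\label{eq:bi}
\Ex\big[\{J_n(\omega)+\widehat J_n(\omega;f)\}X_t\big]=n^{-1/2}e^{it\omega}f(\omega),
\end{equation}
and so $\Ex[I_n(\omega;f)]=f(\omega)$.

\cite{dsy21} (DSY below; we use the numbering of the arXiv version) studied the feasible version $I_n(\omega;\widehat f_p)$, in which the predictors come from a Yule-Walker fit of order $p$. Their main result (Theorem 2.3 and Corollary 2.1) writes the error due to estimating the AR coefficients as a polynomial in the data plus a remainder. The polynomial has mean $O(p^3/n^2)$ and variance $O(p^4/n^2)$. If $\sum_r|r|^K|c(r)|<\infty$, this leads to a bias of order $n^{-1}p^{1-K}+p^3/n^2$ in the sense of Bartlett. That is, the remainder is bounded only in probability and is left out of the expectation. The proof uses the condition $p^3/n\to0$, familiar from \cite{berk74}. We know of no later improvement of these bounds and of no lower bounds for this problem. Moments of least squares autoregressive estimators of fixed order were treated by \cite{bp91}. The present problem has two further difficulties: the order grows, and the estimator divides by the fitted AR polynomial on the unit circle.

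This paper has two aims. The first is to find the exact rates for the estimator of DSY. In Section \ref{sec:est} we show that its actual bias and its root mean squared distance from $I_n(\omega;f)$ have worst case orders
\[
\frac1{np^{K-1}}+\frac{p^2}{n^2}\qquad\text{and}\qquad\frac1{n^{1/2}p^{K-1/2}}+\frac pn
\]
respectively, for all $p\le n^{1-\epsilon}$. The estimator is not modified in any way. The second aim is to find what can be achieved by any estimator. In Section \ref{sec:rec} we construct a recentred complete periodogram whose expectation is known exactly. We use it to show that the least error compatible with a bias of at most $b$ has order
\[
n^{-2K/(2K+1)}+(n^Kb)^{-3/(2K-2)} .
\]
This holds for all $b$ down to a constant multiple of $n^{-K}$, and a bias of smaller order is impossible. In Section \ref{sec:int} we improve the bounds of DSY for the integrated complete periodogram. The paper is theoretical and contains no simulations. All proofs are in the Appendix.

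\section{The estimated complete periodogram}\label{sec:est}

\subsection{The AR$(p)$ predictive DFT}

Let $R_p=(c(i-j))_{i,j=1}^p$. The best fitting AR$(p)$ coefficients are $(a_{1,p},\ldots,a_{p,p})'=R_p^{-1}(c(1),\ldots,c(p))'$, and $f_p$ denotes the corresponding spectral density. For $1\le \ell\le p\le n$ put
\[
a_p(\omega)=1-\sum_{j=1}^pa_{j,p}e^{-ij\omega},\qquad
\psi_\ell=\frac1{a_p(\omega)}\sum_{j=\ell}^pa_{j,p}e^{-i(j-\ell)\omega},\qquad
\Lambda=\sum_{\ell=1}^p\psi_\ell X_\ell .
\]
The superscript ``rev'' means that a quantity is computed from the reversed sample $X_n,\ldots,X_1$. The AR$(p)$ predictive DFT of \cite{sy21} and DSY is
\[
\widehat J_n(\omega;f_p)=n^{-1/2}\big(\Lambda+e^{i(n+1)\omega}\overline{\Lambda^{\rev}}\big).
\]
Using it in place of $\widehat J_n(\omega;f)$ gives
\begin{equation}\label{eq:two}
I_n(\omega;f_p)=I_n(\omega)+P+\overline{P^{\rev}},\qquad P=n^{-1/2}\Lambda\overline{J_n(\omega)} .
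\end{equation}
The Yule-Walker versions $\widehat a_{j,p}$, $\widehat a_p(\omega)$, $\widehat\psi_\ell$, $\widehat\Lambda$, $\widehat J_n(\omega;\widehat f_p)$ and $I_n(\omega;\widehat f_p)$ are obtained by substituting $\widehat c(r)=n^{-1}\sum_{t=1}^{n-|r|}X_tX_{t+|r|}$ for $c(r)$. It is classical that the fit is unique and that $\widehat a_p(\omega)\ne0$, unless all the observations vanish \citep[Section 8.1]{bd06}. In that case we set $\widehat a_{j,p}=0$. Note that reversing the sample does not change $\widehat c(r)$.

\subsection{Assumptions and preliminary results}

We use the two assumptions of DSY, with the constants made explicit.

\begin{assumption}\label{as:A}
For some $K>1$, $\delta>0$ and $L<\infty$,
\[
\inf_\omega f(\omega)\ge\delta\qquad\text{and}\qquad\sum_{r\in\mathbb Z}(1+|r|)^K|c(r)|\le L .
\]
We denote this class of spectral densities by $\mathcal F$.
\end{assumption}

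\begin{assumption}\label{as:B}
For some integer $m\ge4$, the series has finite moments of order $2m$ and is stationary up to that order. For $2\le h\le2m$,
\[
\sum_{s_1,\ldots,s_{h-1}\in\mathbb Z}|\cum(X_0,X_{s_1},\ldots,X_{s_{h-1}})|<\infty .
\]
\end{assumption}

A Gaussian series with $f\in\mathcal F$ satisfies Assumption \ref{as:B} for every $m$. So does a linear process with absolutely summable coefficients and i.i.d.\ innovations having all moments.

We write $\|Y\|_q=(\Ex|Y|^q)^{1/q}$, and $|v|_q$ for the $\ell_q$ norm of a vector. For a matrix, $|A|_1$ is the largest absolute column sum. The constant $C$ may change from line to line. It and the constants in $O(\cdot)$ and $\asymp$ depend only on $K,\delta,L,m$, the cumulant sums above, and $\epsilon$ where this appears. In particular, they do not depend on $n$, $p$ or $\omega$.

The fitted polynomial $\widehat a_p(\omega)$ can be very close to zero, so it is not clear that $I_n(\omega;\widehat f_p)$ has an expectation. Our first result settles this without any probabilistic assumption.

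\begin{theorem}\label{thm:det}
For any real numbers $X_1,\ldots,X_n$, any $1\le p\le n$ and any $\omega$,
\[
|\widehat\Lambda|\le2\sqrt{np}\,\sum_{t=1}^n|X_t|,\qquad\text{and hence}\qquad
|\widehat J_n(\omega;\widehat f_p)|\le4\sqrt p\,\sum_{t=1}^n|X_t| .
\]
\end{theorem}
PROOF. See Appendix \ref{app:1}. \hfill$\Box$

\vspace{1em}
The proof is related to the numerical range argument by which \cite{dgk87} locate the zeros of predictor polynomials. We apply the idea to the predictive DFT directly.

Next we bound the cost of replacing $f$ by $f_p$.

\begin{theorem}\label{thm:approx}
Suppose Assumptions \ref{as:A} and \ref{as:B} hold and $1\le p\le n$. Let $\Delta_1(\omega)=I_n(\omega;f_p)-I_n(\omega;f)$. Then
\[
|\Ex\Delta_1(\omega)|\le\frac C{np^{K-1}},\qquad\|\Delta_1(\omega)\|_2\le\frac C{n^{1/2}p^{K-1/2}} .
\]
\end{theorem}
PROOF. See Appendix \ref{app:1}. \hfill$\Box$

\begin{remark}[A correction]
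The bound on the mean is due to DSY (Theorems 2.1 and 2.2). Those theorems also assert a variance of order $n^{-2}p^{2-2K}$, which is too small. The Gaussian example (\ref{eq:ex}) has a variance of exact order $n^{-1}$ for each fixed $p$. The discrepancy arises because a variance formula for symmetric quadratic forms is applied there to a matrix that is not symmetric. The same example shows that both bounds in Theorem \ref{thm:approx} are sharp.
\end{remark}

\subsection{The bias and mean squared error}

We now come to the error caused by estimating the AR coefficients.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:A} and \ref{as:B} hold, and let $\Delta(\omega)=I_n(\omega;\widehat f_p)-I_n(\omega;f_p)$.
\begin{itemize}
\item[(i)] If $m\ge4$ is even and $p^2/n\to0$, then $\Delta(\omega)=\Delta_2(\omega)+\Delta_3(\omega)$, where $\Delta_2(\omega)$ is a polynomial in the data and
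\[
|\Ex\Delta_2(\omega)|\le C\frac{p^2}{n^2},\qquad\Ex|\Delta_2(\omega)|^2\le C\frac{p^2}{n^2},\qquad
\sup_\omega|\Delta_3(\omega)|=o_p\big((p^2/n)^{m/4}\big).
\]
\item[(ii)] Let $0<\epsilon<1$. If $m\ge120/\epsilon$ and $1\le p\le n^{1-\epsilon}$, then
\[
|\Ex\Delta(\omega)|\le C\frac{p^2}{n^2},\qquad\Ex|\Delta(\omega)|^2\le C\frac{p^2}{n^2}.
\]
\end{itemize}
\end{theorem}
PROOF. See Appendix \ref{app:1}. \hfill$\Box$

\vspace{1em}
Part (i) has the same form as Theorem 2.3 of DSY, where $m\ge6$ and the three bounds are $O(p^3/n^2)$, $O(p^4/n^2)$ and $O_p((p^2/n)^{m/4})$. Part (ii) has no remainder and allows $p$ to be nearly as large as $n$. The price is a stronger moment condition, in which we have not tried to optimize the number $120$.

\begin{corollary}\label{cor:main}
Under the conditions of Theorem \ref{thm:main}(ii),
\begin{align}
\sup_\omega\big|\Ex I_n(\omega;\widehat f_p)-f(\omega)\big|&\le C\Big(\frac1{np^{K-1}}+\frac{p^2}{n^2}\Big),\label{eq:bias}\\
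\sup_\omega\big\|I_n(\omega;\widehat f_p)-I_n(\omega;f)\big\|_2&\le C\Big(\frac1{n^{1/2}p^{K-1/2}}+\frac pn\Big).\label{eq:rms}
\end{align}
\end{corollary}
PROOF. Combine Theorems \ref{thm:approx} and \ref{thm:main}(ii) with $\Ex I_n(\omega;f)=f(\omega)$. \hfill$\Box$

\vspace{1em}
None of the four terms in these bounds can be reduced.

\begin{theorem}\label{thm:sharp}
Let $\{X_t\}$ be Gaussian, $\delta<1<L$, $1\le p\le n^{1-\epsilon}$, and let $n$ be sufficiently large.
\begin{itemize}
\item[(i)] If $f\equiv1$, then
\begin{align*}
\Ex I_n(0;\widehat f_p)-f(0)&=\frac{p(p+1)+2\lceil p/2\rceil^2}{n^2}+O\big((p/n)^3\big),\\
\Ex|I_n(0;\widehat f_p)-I_n(0;f)|^2&=\frac{p(p+1)}{n^2}+O\big((p/n)^{5/2}\big).
\end{align*}
\item[(ii)] The suprema over $f\in\mathcal F$ of the left hand sides of (\ref{eq:bias}) and (\ref{eq:rms}) have the same order as the right hand sides.
\end{itemize}
\end{theorem}
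PROOF. See Appendix \ref{app:1}. \hfill$\Box$

\vspace{1em}
Thus the best order for the bias is $p\asymp n^{1/(K+1)}$, which gives $n^{-2K/(K+1)}$. The bound of DSY gives at best $n^{-(2K+1)/(K+2)}$, in the sense of Bartlett, and this is larger for every $K>1$. The best order for (\ref{eq:rms}) is $p\asymp n^{1/(2K+1)}$, which gives $n^{-2K/(2K+1)}$. These are worst case statements, and the error may be smaller for a particular $f$ and $\omega$.

\subsection{The tapered complete periodogram}

Let $h_{1,n},\ldots,h_{n,n}$ be real weights with sum $n$. The tapered complete periodogram of DSY replaces the factor $\overline{J_n(\omega)}$ by $n^{-1/2}\sum_th_{t,n}X_te^{-it\omega}$. By (\ref{eq:bi}) it is still unbiased when $f$ is known.

\begin{corollary}
If $\sup_{t,n}|h_{t,n}|<\infty$, then Theorems \ref{thm:approx} and \ref{thm:main} and Corollary \ref{cor:main} hold for the tapered versions, with constants that also depend on this supremum.
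\end{corollary}
PROOF. The proofs use only that the weights in this factor are bounded. In (\ref{eq:two}) the weights are reversed together with the sample. \hfill$\Box$

\section{The recentred complete periodogram}\label{sec:rec}

\subsection{Removing the estimation bias}

By Theorem \ref{thm:sharp}, estimating the predictors creates a bias of order $p^2/n^2$ even for white noise. We now remove this bias exactly. The estimate of $P$ in (\ref{eq:two}) is a sum of products $\widehat\Lambda X_t$. If the AR model is fitted to only half of the sample, each product has time shifts that are also observed. These have the same mean as the product, and their average fluctuates little. We subtract this average.

Let $\nu=\lceil n/2\rceil$. For $0\le s<\nu$, let $\widehat\Lambda^{(s)}$ be the statistic $\widehat\Lambda$ computed from the window $X_{s+1},\ldots,X_{s+\nu}$. With $\nu_t=\min(\nu,n+1-t)$, define
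\[
Z=\frac1n\sum_{t=1}^ne^{-it\omega}\Big(\widehat\Lambda^{(0)}X_t-\frac1{\nu_t}\sum_{s=0}^{\nu_t-1}\widehat\Lambda^{(s)}X_{t+s}\Big).
\]
As $Z$ has mean zero, the bias of $I_n(\omega)$ must be corrected separately. For an integer $1\le M\le n/2$, the recentred complete periodogram is
\[
I_{n,p,M}(\omega)=I_n(\omega)+B_M+Z+\overline{Z^{\rev}},\qquad
B_M=2\sum_{r=1}^M\frac r{n-r}\,\widehat c(r)\cos(r\omega).
\]
The term $B_M$ is not new. It amounts to using the classical unbiased autocovariances up to lag $M$, in the spirit of the flat-top windows of \cite{pr95}. However, $I_n(\omega)+B_M$ omits the term $\widehat J_n(\omega;f)\overline{J_n(\omega)}$, which is generally of size $n^{-1/2}$. The role of $Z$ is to supply this term without changing the mean. The use of subseries to remove bias goes back to \cite{que49}.

\begin{theorem}\label{thm:rec}
Suppose $\{X_t\}$ is strictly stationary and Assumption \ref{as:A} holds.
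\begin{itemize}
\item[(i)] For every $1\le p\le\nu$,
\[
\Ex I_{n,p,M}(\omega)-f(\omega)=-2\sum_{r>M}\min\Big(\frac rn,1\Big)c(r)\cos(r\omega).
\]
In particular, the absolute bias is at most $L/(nM^{K-1})$.
\item[(ii)] If also Assumption \ref{as:B} holds with $m\ge120/\epsilon$, and $p\le\nu^{1-\epsilon}$, then
\[
\big\|I_{n,p,M}(\omega)-I_n(\omega;f)\big\|_2\le C\Big(\frac1{n^{1/2}p^{K-1/2}}+\frac{p+\sqrt{\log n}}n+\frac{M^{3/2}}{n^{3/2}}\Big).
\]
\end{itemize}
\end{theorem}
PROOF. See Appendix \ref{app:2}. \hfill$\Box$

\begin{remark}[Order selection and sign]
Part (i) needs only second moments. Its proof also covers an order $p\le\nu$ chosen within each window by the AIC, or by any other rule that is the same for all windows. Like the complete periodogram, $I_{n,p,M}(\omega)$ need not be real or positive.
\end{remark}

\subsection{The trade-off between bias and accuracy}

A larger $M$ gives a smaller bias and a larger error bound. We now show that every estimator faces the same trade-off. For Gaussian series and $0<b\le\infty$, define
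\[
\mathcal R_n(b,\omega)=\inf\Big\{\sup_{f\in\mathcal F}\big(\Ex_f|T-I_n(\omega;f)|^2\big)^{1/2}\ :\ \sup_{f\in\mathcal F}|\Ex_fT-f(\omega)|\le b\Big\}.
\]
The infimum is over all complex valued statistics $T=T(X_1,\ldots,X_n)$. When $b=\infty$ there is no constraint.

\begin{theorem}\label{thm:front}
Let $K>1$ and $\delta<1<L$. There are positive constants $C_1,C_2,n_0$, depending only on $K,\delta,L$, such that the following hold for all $n\ge n_0$ and all $\omega$.
\begin{itemize}
\item[(i)] No statistic satisfies $\sup_{f\in\mathcal F}|\Ex_fT-f(\omega)|<C_1n^{-K}$.
\item[(ii)] For $C_2n^{-K}\le b\le\infty$,
\[
\mathcal R_n(b,\omega)\asymp n^{-2K/(2K+1)}+(n^Kb)^{-3/(2K-2)} .
\]
This order is attained by $I_{n,p,M}(\omega)$, where $p=\lceil n^{1/(2K+1)}\rceil$ and $M$ is the smallest positive integer with $L/(nM^{K-1})\le b$.
\end{itemize}
\end{theorem}
PROOF. See Appendix \ref{app:2}. \hfill$\Box$

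\vspace{1em}
Taking $b=\infty$ and using (\ref{eq:rms}) shows that the estimator of DSY with $p\asymp n^{1/(2K+1)}$ attains the minimax rate. The recentred estimator attains it for all $M\le n^{(2K+3)/(6K+3)}$. It therefore combines minimax accuracy with a bias of order
\[
n^{-1-(K-1)(2K+3)/(6K+3)},
\]
and by part (ii) no estimator with minimax accuracy has a bias of smaller order. For every $K>1$ this is below the limit $n^{-2K/(K+1)}$ found in Section \ref{sec:est}. For $K\ge4$ it is also below the order $n^{-2}$ of the tapered periodogram. These choices of $p$ and $M$ depend on the class $\mathcal F$; we do not consider adaptation.

\section{The integrated complete periodogram}\label{sec:int}

Autocovariances and Whittle criteria are built from spectral means $A(g)=(2\pi)^{-1}\int_0^{2\pi}g(\omega)f(\omega)d\omega$. Let $A_n(g;f)$ and $A_n(g;\widehat f_p)$ be this integral with $f(\omega)$ replaced by $I_n(\omega;f)$ and $I_n(\omega;\widehat f_p)$ respectively.

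\begin{theorem}\label{thm:int}
Suppose the conditions of Theorem \ref{thm:main}(ii) hold and $\int_0^{2\pi}|g(\omega)|^2d\omega\le1$. Then
\begin{align*}
|\Ex A_n(g;\widehat f_p)-A(g)|&\le C\Big(\frac1{np^{K-1}}+\frac{p^2}{n^2}\Big),\\
\Ex|A_n(g;\widehat f_p)-A_n(g;f)|^2&\le C\Big(\frac1{n^2p^{2K-2}}+\frac{p^3}{n^3}\Big).
\end{align*}
\end{theorem}
PROOF. See Appendix \ref{app:2}. \hfill$\Box$

\vspace{1em}
Theorem 3.1 of DSY has $p^3/n^2$ and $p^6/n^3$ in place of $p^2/n^2$ and $p^3/n^3$. It concerns a truncated expansion and continuously differentiable $g$. By Theorem \ref{thm:int}, the difference between $A_n(g;\widehat f_p)$ and $A_n(g;f)$ is $o_p(n^{-1/2})$ whenever $p=o(n^{2/3})$, as compared with the earlier condition $p=o(n^{1/3})$. We do not claim that Theorem \ref{thm:int} is sharp.

\begin{thebibliography}{99}

\bibitem[Astfalck et~al.(2024)]{asc24}
L.~Astfalck, A.~Sykulski, and E.~Cripps. Bias correction of quadratic spectral estimators. arXiv:2410.12386, 2024.

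\bibitem[Baxter(1962)]{bax62}
G.~Baxter. An asymptotic result for the finite predictor. \emph{Math. Scand.}, 10:137--144, 1962.

\bibitem[Berk(1974)]{berk74}
K.~N. Berk. Consistent autoregressive spectral estimates. \emph{Ann. Statist.}, 2:489--502, 1974.

\bibitem[Bhansali and Papangelou(1991)]{bp91}
R.~J. Bhansali and F.~Papangelou. Convergence of moments of least squares estimators for the coefficients of an autoregressive process of unknown order. \emph{Ann. Statist.}, 19:1155--1162, 1991.

\bibitem[Brillinger(1981)]{bri81}
D.~R. Brillinger. \emph{Time Series: Data Analysis and Theory}. Holden-Day, 1981.

\bibitem[Brockwell and Davis(2006)]{bd06}
P.~J. Brockwell and R.~A. Davis. \emph{Time Series: Theory and Methods}. Springer, 2006. Reprint of the second edition.

\bibitem[Brown and Low(1996)]{bl96}
L.~D. Brown and M.~G. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.}, 24:2524--2535, 1996.

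\bibitem[Dahlhaus(1988)]{dah88}
R.~Dahlhaus. Small sample effects in time series analysis: a new asymptotic theory and a new estimate. \emph{Ann. Statist.}, 16:808--841, 1988.

\bibitem[Das, Subba Rao and Yang(2021)]{dsy21}
S.~Das, S.~Subba~Rao, and J.~Yang. Spectral methods for small sample time series: A complete periodogram approach. \emph{J. Time Series Anal.}, 42:597--621, 2021. arXiv:2007.00363.

\bibitem[Delsarte et~al.(1987)]{dgk87}
P.~Delsarte, Y.~Genin, and Y.~Kamp. Stability of linear predictors and numerical range of a linear operator. \emph{IEEE Trans. Inform. Theory}, 33:412--415, 1987.

\bibitem[Demko et~al.(1984)]{dms84}
S.~Demko, W.~F. Moss, and P.~W. Smith. Decay rates for inverses of band matrices. \emph{Math. Comp.}, 43:491--499, 1984.

\bibitem[Derumigny and Schmidt-Hieber(2023)]{dsh23}
A.~Derumigny and J.~Schmidt-Hieber. On lower bounds for the bias-variance trade-off. \emph{Ann. Statist.}, 51:1510--1533, 2023.

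\bibitem[Gr\"ochenig and Klotz(2014)]{gk14}
K.~Gr\"ochenig and A.~Klotz. Norm-controlled inversion in smooth Banach algebras, II. \emph{Math. Nachr.}, 287:917--937, 2014.

\bibitem[Politis and Romano(1995)]{pr95}
D.~N. Politis and J.~P. Romano. Bias-corrected nonparametric spectral estimation. \emph{J. Time Series Anal.}, 16:67--103, 1995.

\bibitem[Quenouille(1949)]{que49}
M.~H. Quenouille. Approximate tests of correlation in time-series. \emph{J. R. Stat. Soc. Ser. B}, 11:68--84, 1949.

\bibitem[Subba Rao and Yang(2021)]{sy21}
S.~Subba~Rao and J.~Yang. Reconciling the Gaussian and Whittle likelihood with an application to estimation in the frequency domain. \emph{Ann. Statist.}, 49:2774--2802, 2021. arXiv:2001.06966.

\end{thebibliography}

\appendix

\section*{Summary of results in the Appendix}

\begin{itemize}
\item Appendix \ref{app:1} proves the theorems of Section \ref{sec:est}. The Taylor expansion of DSY is replaced by an exact linear recursion, whose remainder is controlled by Theorem \ref{thm:det}.
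\item Appendix \ref{app:2} treats the recentred estimator, the lower bounds and the integrated periodogram.
\item Appendix \ref{app:3} contains four lemmas, whose proofs do not use the theorems. The gain in the powers of $p$ comes from Lemma \ref{lem:count}, which bounds cumulants after they have been summed over the lags.
\end{itemize}

\section{Proofs}

Throughout, $\varrho=p/n$, $d_r=\widehat c(r)-c(r)$ and $U_j=\sum_{\ell=1}^jX_\ell e^{i\ell\omega}$. The reversed series satisfies the same assumptions as the original. By (\ref{eq:two}), it is therefore enough to prove upper bounds for the terms without the superscript ``rev''.

\subsection{Proof of Theorems \ref{thm:det}--\ref{thm:sharp}}\label{app:1}

\noindent{\bf PROOF of Theorem \ref{thm:det}}.
Let $x_t=X_t$ for $1\le t\le n$ and $x_t=0$ otherwise. For $t\in\mathbb Z$ define
\[
y_t=\sum_{\ell=1}^p\widehat\psi_\ell x_{t+\ell},\qquad
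e_t=x_t-\sum_{j=1}^p\widehat a_{j,p}x_{t+j},\qquad
w_t=y_t-e^{-i\omega}y_{t-1}.
\]
Then $\widehat\Lambda=y_0$, and $y_t=0$ for $t\le-p$ and for $t\ge n$. The Yule-Walker equations say that $\sum_te_tx_{t+j}=0$ for $1\le j\le p$. Hence $\sum_te_t\overline{y_t}=0$. With $\widehat\psi_{p+1}=0$, the definition of $\widehat\psi_\ell$ gives
\[
\widehat\psi_\ell-e^{-i\omega}\widehat\psi_{\ell+1}=\frac{\widehat a_{\ell,p}}{\widehat a_p(\omega)},\qquad
e^{-i\omega}\widehat\psi_1=\frac1{\widehat a_p(\omega)}-1 ,
\]
so that $w_t=x_t-e_t/\widehat a_p(\omega)$. Expanding $|w|_2^2$ now gives
\[
\tfrac12|w|_2^2=\operatorname{Re}\sum_tw_t\overline{y_t}=\operatorname{Re}\sum_tx_t\overline{y_t}\le|x|_1\max_{1\le t\le n}|y_t| .
\]
We have $\big||y_t|-|y_{t-1}|\big|\le|w_t|$. Starting from $y_n=0$, this shows that the maximum is at most $\sqrt n|w|_2$, whence $|w|_2\le2\sqrt n|x|_1$. Starting from $y_{-p}=0$, it shows that $|y_0|\le\sqrt p|w|_2$. This proves the first bound. The second follows on applying the first to the reversed sample as well. \hfill$\Box$

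\vspace{1em}
\noindent{\bf PROOF of Theorem \ref{thm:approx}}.
Put $e_p(r)=c(r)-\sum_{j=1}^pa_{j,p}c(r-j)$. Then $e_p(r)=0$ for $1\le r\le p$, and $\sum_r|r|^K|e_p(r)|\le C$ by Lemma \ref{lem:ar}. For $t\ge1$ define
\[
\gamma_t=\sum_{\tau\le0}c(t-\tau)e^{i\tau\omega}-\sum_{\ell=1}^p\psi_\ell c(t-\ell).
\]
Using $\sum_{\tau\le0}e^{i\tau\omega}c(t-\tau-j)=e^{-ij\omega}\sum_{\ell\le j}e^{i\ell\omega}c(t-\ell)$, we find
\[
a_p(\omega)\gamma_t=\sum_{\tau\le0}e^{i\tau\omega}e_p(t-\tau).
\]
Hence $\sup_\omega|\gamma_t|\le C\sum_{r>p}|e_p(r)|1\{t\le r\}$ by Lemma \ref{lem:ar}. The triangle inequality in $\ell_1$ and $\ell_2$ gives
\[
\sum_{t\ge1}\sup_\omega|\gamma_t|\le C\sum_{r>p}r|e_p(r)|\le Cp^{1-K},\qquad
|\gamma|_2\le C\sum_{r>p}\sqrt r|e_p(r)|\le Cp^{1/2-K}.
\]
Write $\sqrt n[\widehat J_n(\omega;f)-\widehat J_n(\omega;f_p)]=\sum_{s=1}^n\phi_s(\omega)X_s$. Multiplying by $X_t$ and taking expectations gives
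\[
(R_n\phi)_t=\gamma_t+e^{i(n+1)\omega}\overline{\gamma_{n+1-t}},\qquad1\le t\le n .
\]
By Lemma \ref{lem:ar}, $R_n^{-1}$ is bounded on $\ell_1$ and $\ell_2$. Therefore
\begin{equation}\label{eq:phi}
\sum_{s=1}^n\sup_\omega|\phi_s(\omega)|\le Cp^{1-K},\qquad|\phi(\omega)|_2\le Cp^{1/2-K}.
\end{equation}
Now $\Delta_1(\omega)=-n^{-1/2}(\sum_s\phi_sX_s)\overline{J_n(\omega)}$. Thus $|\Ex\Delta_1(\omega)|\le2|\gamma|_1/n$. By H\"older's inequality and Lemma \ref{lem:form}(i), $\|\Delta_1(\omega)\|_2\le Cn^{-1/2}|\phi|_2$. \hfill$\Box$

\vspace{1em}
\noindent{\bf PROOF of Theorem \ref{thm:main}}.

\vspace{.5em}
\noindent\underline{An exact expansion}.
Define the $(p+1)$-vectors
\[
\beta=\frac{(1,-a_{1,p},\ldots,-a_{p,p})'}{a_p(\omega)},\qquad z=(1,e^{-i\omega},\ldots,e^{-ip\omega})',
\]
and let $\widehat\beta$ be the Yule-Walker version of $\beta$. For $v=(v_0,\ldots,v_p)'$ put
\[
\mathcal L(v)=-\sum_{j=1}^pv_je^{-ij\omega}U_j .
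\]
Then $\Lambda=\mathcal L(\beta)$ and $\widehat\Lambda=\mathcal L(\widehat\beta)$. The coefficient of each $X_\ell$ in $\mathcal L(v)$ has modulus at most $|v|_1$.

Let $\Gamma$ and $D$ be the matrices with entries $c(i-j)$ and $d_{|i-j|}$, for $1\le i\le p$ and $0\le j\le p$. We have
\[
\Gamma\beta=0,\qquad(\Gamma+D)\widehat\beta=0,\qquad z'\beta=z'\widehat\beta=1 .
\]
The kernel of $\Gamma$ is spanned by $\beta$. So for $y\in\mathbb C^p$ the equations $\Gamma v=y$, $z'v=0$ have the unique solution
\[
v=Gy:=(\mathrm{Id}-\beta z')\begin{pmatrix}0\\R_p^{-1}y\end{pmatrix}.
\]
Lemma \ref{lem:ar} gives $|\beta|_1\le C$ and $|G|_1\le C$. Taking $v=\widehat\beta-\beta$ gives $\widehat\beta=\beta+H\widehat\beta$, where $H=-GD$. On iterating, for every $N\ge1$,
\begin{equation}\label{eq:exp}
\widehat\beta=\sum_{k=0}^{N-1}H^k\beta+H^N\widehat\beta,\qquad
\widehat\Lambda-\Lambda=\sum_{k=1}^{N-1}\Lambda_k+\Omega_N,
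\end{equation}
where $\Lambda_k=\mathcal L(H^k\beta)$ and $\Omega_N=\mathcal L(H^N\widehat\beta)$.

\vspace{.5em}
\noindent\underline{Bounds for the polynomial terms}.
Each $d_r$ occurs at most twice in a column of $D$. Hence $H=\sum_{r=0}^pd_rH_r$ for nonrandom matrices with $|H_r|_1\le C$. It follows that
\begin{equation}\label{eq:coef}
\Lambda_k=\sum_{\ell=1}^p\sum_{r_1,\ldots,r_k=0}^pw_k(\ell,r_1,\ldots,r_k;\omega)X_\ell d_{r_1}\cdots d_{r_k},\qquad|w_k|\le C^{k+1},
\end{equation}
with $w_k$ nonrandom. In the same way, each entry of $H^k$ and of $H^k\beta$ is a form of degree $k$ in $d_0,\ldots,d_p$ with bounded coefficients. Put $P_k=n^{-1/2}\Lambda_k\overline{J_n(\omega)}=n^{-1}\Lambda_k\overline{U_n}$. If $k\ge1$ and $4k+4\le2m$, Lemma \ref{lem:count} gives
\begin{equation}\label{eq:Pk}
|\Ex P_k|\le\frac CnS^*(k,1,1)\le C\varrho^{1+\lceil k/2\rceil},\qquad
\Ex|P_k|^2\le\frac C{n^2}S^*(2k,2,2)\le C\varrho^{k+1}.
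\end{equation}

\vspace{.5em}
\noindent\underline{Proof of (i)}.
Take $N=m/2$ and $\Delta_2=\sum_{k=1}^{N-1}(P_k+\overline{P_k^{\rev}})$. The bounds for $\Delta_2$ follow from (\ref{eq:Pk}).

By Lemma \ref{lem:form}(ii), $\sup_\omega|H|_1\le C\sum_{r=0}^p|d_r|=O_p(p/\sqrt n)=o_p(1)$. Since $\widehat\beta=\beta+H\widehat\beta$, we have $\sup_\omega|\widehat\beta|_1=O_p(1)$. Therefore $\sup_\omega|H^N\widehat\beta|_1=O_p((p^2/n)^{m/4})$.

By Bernstein's inequality for trigonometric polynomials, $\sup_\omega|U_j|$ is at most twice the maximum over $7j$ equally spaced frequencies. Lemma \ref{lem:form}(i) then gives $\|\sup_\omega|U_j|\|_{2m}\le Cj^{1/2+1/(2m)}$. Consequently
\[
n^{-1}\sup_\omega|U_n|\cdot\max_{j\le p}\sup_\omega|U_j|=O_p\big(n^{-1/2+1/(2m)}p^{1/2+1/m}\big)=o_p(1),
\]
because $p=o(n^{1/2})$ and $m\ge4$. As $|\Omega_N|\le|H^N\widehat\beta|_1\max_{j\le p}|U_j|$, the remainder $n^{-1}\Omega_N\overline{U_n}$ has the stated order.

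\vspace{.5em}
\noindent\underline{Proof of (ii)}.
Take $N=\lceil7/\epsilon\rceil+2$, so that $12N\le m$. Put
\[
\xi=|H^N|_1,\qquad\zeta=\Big|\sum_{k=0}^{N-1}H^k\beta\Big|_1,\qquad Y=\sum_{t=1}^n|X_t| .
\]
If $\xi\le1/2$, then (\ref{eq:exp}) gives $|\widehat\beta|_1\le2\zeta$, and so $|\Omega_N|\le2\xi\zeta Y$. If $\xi>1/2$, we write $\Omega_N=\widehat\Lambda-\mathcal L(\sum_{k<N}H^k\beta)$, and Theorem \ref{thm:det} gives $|\Omega_N|\le(2n+\zeta)Y$. In both cases
\[
|\Omega_N|\le2\xi(2n+\zeta)Y .
\]
By the bound on $S^*(12k,0,0)$ in Lemma \ref{lem:count}, each entry of $H^k$ or $H^k\beta$ with $k\le N$ has $L_{12}$ norm at most $C\varrho^{k/2}$. Summing over the entries gives $\|\xi\|_{12}\le Cp^2\varrho^{N/2}$ and $\|\zeta\|_{12}\le Cp$. Also $\|Y\|_{12}\le Cn$. By H\"older's inequality,
\begin{equation}\label{eq:rem}
\|\Omega_N\|_4\le Cn^4\varrho^{2+N/2}\le Cn^{1/2}\varrho^3,
\end{equation}
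where we used $\varrho^{N/2-1}\le n^{-\epsilon(N/2-1)}\le n^{-7/2}$. Thus $\|n^{-1/2}\Omega_N\overline{J_n(\omega)}\|_2\le C\varrho^3$. Together with (\ref{eq:Pk}), this proves (ii).

For later use, note that $\|\Lambda_k\|_4^4\le CS^*(4k,4,0)\le Cp^2\varrho^{2k}$ for $k<N$. By (\ref{eq:exp}) and (\ref{eq:rem}),
\begin{equation}\label{eq:L4}
\|\widehat\Lambda-\Lambda\|_4\le Cp/\sqrt n .
\end{equation}
\hfill$\Box$

\vspace{1em}
In all the lower bounds, $\eta>0$ is the constant defined by
\begin{equation}\label{eq:eta}
4\cdot3^K\eta=\min(L-1,\,1-\delta,\,1/2).
\end{equation}
Any even sequence with $c(0)=1$ and $\sum_{r\ne0}(1+|r|)^K|c(r)|\le4\cdot3^K\eta$ then defines an $f\in\mathcal F$ with $|f-1|\le1/2$.

\vspace{1em}
\noindent{\bf PROOF of Theorem \ref{thm:sharp}}.
We may assume that $4p\le n$.

(i) Here $I_n(0;f)=I_n(0;f_p)=I_n(0)$, $\beta=(1,0,\ldots,0)'$ and $Gy=(-\sum_iy_i,y_1,\ldots,y_p)'$. Hence $H\beta=(\sum_{i=1}^pd_i,-d_1,\ldots,-d_p)'$, and
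\[
\Lambda_1=\sum_{j=1}^pd_jU_j,\qquad\Lambda_2=\sum_{i,j=1}^p(d_j-d_{|j-i|})d_iU_j .
\]
By (\ref{eq:Pk}) and (\ref{eq:rem}), the bias is $2\Ex P_1+2\Ex P_2+O(\varrho^3)$.

For $j\ge1$ and $1\le t\le n-j$ we have $\Ex[X_tX_{t+j}U_jU_n]=1\{t\le j\}$. Thus $\Ex[d_jU_jU_n]=j/n$ and $\Ex P_1=p(p+1)/(2n^2)$. Next, since $\Ex d_r=0$ and odd moments vanish,
\[
\Ex[d_rd_iU_jU_n]=j\,\cov(d_r,d_i)+\cum(d_r,d_i,U_j,U_n).
\]
By (\ref{eq:coef}) and Lemma \ref{lem:count}, the cumulants contribute at most $Cn^{-1}S(2,1,1)\le C\varrho^3$ to $\Ex P_2$. For $r\ge0$ and $i\ge1$ we have $\cov(d_r,d_i)=1\{r=i\}(n-i)/n^2$. Further, $|j-i|=i$ exactly when $j=2i$. Therefore
\[
\Ex P_2=\frac1{n^2}\sum_{j\le p,\ j\text{ odd}}j+O(\varrho^3)=\frac{\lceil p/2\rceil^2}{n^2}+O(\varrho^3),
\]
which proves the first formula.

For the second formula, the error equals $P_1+P_1^{\rev}=n^{-1}U_n\sum_jd_j(U_j+U_j^{\rev})$ plus a term with $L_2$ norm $O(\varrho^{3/2})$. Expand the second moment of $P_1+P_1^{\rev}$ into cumulants. The partition that pairs factors of the same type contributes
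\[
n^{-2}\cdot n\sum_{j=1}^p\frac{n-j}{n^2}\,2j=\frac{p(p+1)}{n^2}+O(\varrho^3).
\]
Singletons and the pair $(d_j,U_n)$ have zero cumulant. In the notation of Lemma \ref{lem:count}, every remaining partition has a group with $u\ge1$ and $k+v\ge1$, or with $u=0$ and $k+v\ge3$. By (\ref{eq:gain}), such a partition contributes $O(\varrho^{5/2})$.

(ii) Consider the Gaussian series with
\begin{equation}\label{eq:ex}
c(0)=1,\qquad c(\pm2p)=\eta p^{-K},\qquad c(r)=0\text{ otherwise}.
\end{equation}
Its spectral density is in $\mathcal F$. All $a_{j,p}$ vanish, so $I_n(0;f_p)=I_n(0)$. Lemma \ref{lem:ma} with $q=2p$ gives
\[
|\Ex\Delta_1(0)|=4\eta n^{-1}p^{1-K},\qquad\|\Delta_1(0)\|_2\ge C^{-1}n^{-1/2}p^{1/2-K}.
\]
By Theorem \ref{thm:main}(ii), the worst case bias is at least $4\eta n^{-1}p^{1-K}-C\varrho^2$. By part (i) it is also at least $\varrho^2$ for large $n$. A suitable convex combination of these two bounds gives the lower bound matching (\ref{eq:bias}). The same argument applies to (\ref{eq:rms}). \hfill$\Box$

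\subsection{Proof of Theorems \ref{thm:rec}, \ref{thm:front} and \ref{thm:int}}\label{app:2}

\noindent{\bf PROOF of Theorem \ref{thm:rec}}.
(i) By Theorem \ref{thm:det}, each product $\widehat\Lambda^{(s)}X_{t+s}$ is integrable. By strict stationarity its mean does not depend on $s$. Thus $\Ex Z=0$, and likewise $\Ex Z^{\rev}=0$. The result follows from
\[
\Ex I_n(\omega)=\sum_{|r|<n}\Big(1-\frac{|r|}n\Big)c(r)e^{ir\omega},\qquad\Ex B_M=\frac2n\sum_{r=1}^Mrc(r)\cos(r\omega).
\]

(ii) The squared coefficients of the quadratic form $B_M$ sum to at most $CM^3/n^3$, and $|\Ex B_M|\le L/n$. By Lemma \ref{lem:form}(ii), $\|B_M\|_2\le C(M/n)^{3/2}+L/n$. In view of (\ref{eq:two}) and Theorem \ref{thm:approx}, it remains to bound $Z-P$. Put
\[
\Lambda^{(s)}=\sum_{\ell=1}^p\psi_\ell X_{s+\ell},\qquad V_s=\sum_{t:\,\nu_t>s}\frac{e^{-it\omega}}{\nu_t}X_{t+s}.
\]
Then
\[
Z-P=\frac{(\widehat\Lambda^{(0)}-\Lambda)\overline{J_n(\omega)}}{\sqrt n}
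-\frac1n\sum_{s=0}^{\nu-1}(\widehat\Lambda^{(s)}-\Lambda^{(s)})V_s
-\frac1n\sum_{\ell=1}^p\psi_\ell\sum_{s=0}^{\nu-1}X_{s+\ell}V_s .
\]
Applying (\ref{eq:L4}) to each window gives $\|\widehat\Lambda^{(s)}-\Lambda^{(s)}\|_4\le Cp/\sqrt n$. Hence the first term has $L_2$ norm at most $Cp/n$.

For $s<\nu$, Lemma \ref{lem:form}(i) gives
\[
\|V_s\|_4^2\le C\Big(\frac n{\nu^2}+\sum_{j>s}j^{-2}\Big)\le\frac C{s+1}.
\]
So the second term has norm at most $Cpn^{-3/2}\sum_{s<\nu}(s+1)^{-1/2}\le Cp/n$.

For fixed $\ell$, the quadratic form $\sum_sX_{s+\ell}V_s$ has mean $\sum_{t=1}^ne^{-it\omega}c(t-\ell)$, which has modulus at most $L$. The map $(s,t)\mapsto(s+\ell,t+s)$ is one to one, so the squared moduli of its coefficients sum to $\sum_t\nu_t^{-1}\le C\log n$. Also $\sum_\ell|\psi_\ell|\le C$ by Lemma \ref{lem:ar}. By Lemma \ref{lem:form}(ii), the third term has norm at most $C\sqrt{\log n}/n$. \hfill$\Box$

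\vspace{1em}
\noindent{\bf PROOF of Theorem \ref{thm:front}}.
The lower bounds use Le Cam's two point method and the chi-squared change of expectation inequality. For the use of the latter in problems of this kind, see \cite{bl96} and \cite{dsh23}. Let $f_0\equiv1$, so that $I_n(\omega;f_0)=I_n(\omega)$. We will use the inequality
\begin{equation}\label{eq:cos}
\cos^2x+\cos^22x\ge7/16 ,
\end{equation}
which follows by minimizing $u+(2u-1)^2$ over $u$.

\vspace{.5em}
\noindent\underline{Proof of (i)}.
By (\ref{eq:cos}) there is $r\in\{n,2n\}$ with $|\cos r\omega|\ge1/3$. Let $f_1(\lambda)=1+2\eta n^{-K}\cos r\lambda$. Then $f_1\in\mathcal F$, and the sample has the same law under $f_0$ and $f_1$. Hence any statistic has an absolute bias of at least $\eta n^{-K}/3$ under one of them.

\vspace{.5em}
\noindent\underline{The upper bound in (ii)}.
The stated $M$ satisfies $M/n\le1/n+(L/(n^Kb))^{1/(K-1)}$. This is at most $1/2$ if $C_2$ and $n$ are large. Now apply Theorem \ref{thm:rec} with $\epsilon=1/2$, noting that $\sqrt{\log n}\le Cp$.

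\vspace{.5em}
\noindent\underline{A family of alternatives}.
Let $M_0=\lceil n^{1/(2K+1)}\rceil$. In the rest of the proof, $M$ is an integer with $M_0\le M\le n/4$, and $\theta=\eta M^{-K-1}$. Let $f_1$ have autocovariances $c(0)=1$, $c(r)=\theta\cos r\omega$ for $1\le|r|\le2M$, and zero otherwise. By (\ref{eq:eta}), $f_1\in\mathcal F$ and $|f_1-1|\le1/2$. By (\ref{eq:cos}),
\begin{equation}\label{eq:mu}
\mu:=\sum_{r=1}^{2M}rc(r)\cos r\omega\ge\frac\theta2\sum_{r=1}^Mr(\cos^2r\omega+\cos^22r\omega)\ge\frac{\theta M^2}{10}.
\end{equation}
Let $\mathbb P_j$ and $\Ex_j$ refer to the law of the sample under $f_j$, and write the covariance matrix under $f_1$ as $\mathrm{Id}+A$. The eigenvalues of $A$ lie in $[-1/2,1/2]$, and $\tr A^2\le4Mn\theta^2\le4\eta^2\le1/16$. Thus
\begin{equation}\label{eq:chi}
\chi^2:=\Ex_0\Big(\frac{d\mathbb P_1}{d\mathbb P_0}-1\Big)^2=\det(\mathrm{Id}-A^2)^{-1/2}-1\le e^{\tr A^2}-1\le8Mn\theta^2\le\frac18 .
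\end{equation}
In particular, the probabilities of any event under $\mathbb P_0$ and $\mathbb P_1$ differ by at most $1/4$.

\vspace{.5em}
\noindent\underline{The first term of the lower bound}.
Take $M=M_0$. By (\ref{eq:mu}) and Lemma \ref{lem:ma} with $q=2M$, there is a number
\[
x\ge C^{-1}n^{-1/2}M_0^{1/2-K}\asymp n^{-2K/(2K+1)}
\]
such that $\mathbb P_1(|I_n(\omega;f_1)-I_n(\omega;f_0)|\ge2x)\ge3/4$. For any statistic $T$, the triangle inequality and a change of measure give
\[
\mathbb P_1(|T-I_n(\omega;f_1)|\ge x)+\mathbb P_0(|T-I_n(\omega;f_0)|\ge x)\ge\tfrac34-\tfrac14=\tfrac12 .
\]
Hence $\mathcal R_n(b,\omega)\ge x/2$ for every $b$.

\vspace{.5em}
\noindent\underline{The second term of the lower bound}.
Let $M_1=\lfloor(\eta/(20nb))^{1/(K-1)}\rfloor$, which is at most $n/4$ if $C_2$ is large. If $M_1<M_0$, then
\[
(n^Kb)^{-3/(2K-2)}\le C(M_0/n)^{3/2}\le Cn^{-2K/(2K+1)},
\]
and the previous bound is enough. Otherwise take $M=M_1$. Then $b\le\mu/(2n)$ by (\ref{eq:mu}). Let $T$ satisfy the bias constraint and put $W=T-I_n(\omega;f_0)$. By Lemma \ref{lem:ma}, $|\Ex_0W|\le b$ and $|\Ex_1W-2\mu/n|\le b$. The Cauchy-Schwarz inequality gives
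\[
(\mu/n)^2\le|\Ex_1W-\Ex_0W|^2\le\chi^2\,\Ex_0|W|^2 .
\]
By (\ref{eq:mu}) and (\ref{eq:chi}), $\Ex_0|W|^2\ge M^3/(800n^3)\ge C^{-1}(n^Kb)^{-3/(K-1)}$. \hfill$\Box$

\vspace{1em}
\noindent{\bf PROOF of Theorem \ref{thm:int}}.
The first bound follows by integrating (\ref{eq:bias}). For the second we treat the parts of the error in turn. First,
\[
\int g\Delta_1\,d\omega=-\frac1n\sum_{s=1}^nX_s\sum_{t=1}^nX_t\int g(\omega)\phi_s(\omega)e^{-it\omega}d\omega .
\]
By Bessel's inequality and Lemma \ref{lem:form}(i), the sum over $t$ has $L_4$ norm at most $C\sup_\omega|\phi_s(\omega)|$. So (\ref{eq:phi}) gives $\|\int g\Delta_1d\omega\|_2\le Cn^{-1}p^{1-K}$.

By (\ref{eq:Pk}), (\ref{eq:rem}) and Minkowski's inequality, the terms $P_k$ with $k\ge2$ and the remainder contribute at most $C\varrho^{3/2}$ in $L_2$.

Finally, (\ref{eq:coef}) gives $\int gP_1d\omega=n^{-1}\sum_{r=0}^pd_rQ_r$, where
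\[
Q_r=\sum_{\ell=1}^p\sum_{t=1}^nX_\ell X_t\int g(\omega)w_1(\ell,r;\omega)e^{-it\omega}d\omega .
\]
The coefficients of $Q_r$ are bounded, so $|\Ex Q_r|\le Cp$. By Bessel's inequality their squared moduli sum to at most $Cp$. Lemmas \ref{lem:form} and \ref{lem:count} now give
\[
\Big\|\sum_{r=0}^pd_rQ_r\Big\|_2\le Cp\,S^*(2,0,0)^{1/2}+\sum_{r=0}^p\|d_r\|_4\|Q_r-\Ex Q_r\|_4\le Cp^{3/2}n^{-1/2}.
\]
Hence $\|\int gP_1d\omega\|_2\le C\varrho^{3/2}$. \hfill$\Box$

\subsection{Technical lemmas}\label{app:3}

For a single $f$, bounds of the following type go back to \cite{bax62}; see \cite{gk14} for general results on inverses with controlled norms. We need constants that are uniform over $\mathcal F$ and over all $p$. We give a short proof based on the banding idea of \cite{dms84}.

\begin{lemma}\label{lem:ar}
Under Assumption \ref{as:A}, for all $p\ge1$ the eigenvalues of $R_p$ lie in $[\delta,L]$, and
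\[
|R_p^{-1}|_1\le C,\qquad\sum_{j=1}^pj^K|a_{j,p}|\le C,\qquad\inf_\omega|a_p(\omega)|\ge C^{-1}.
\]
\end{lemma}
\textbf{PROOF}. The eigenvalue bounds follow from $\delta\le f\le L$. For an integer $B\ge1$, consider the submultiplicative norm
\[
[A]_B=\max_j\sum_i(1+|i-j|/B)^K|A_{ij}| .
\]
Write $R_p=R^{(1)}+R^{(2)}$, where $R^{(1)}$ keeps the entries with $|i-j|\le B$. Then $[R^{(2)}]_B\le2^KLB^{-K}$. This also bounds the spectral norm of $R^{(2)}$. So for large $B$, the matrix $F=\mathrm{Id}-R^{(1)}/(2L)$ has spectral norm at most $\rho=1-\delta/(4L)$. Since $F^k$ vanishes at distance more than $kB$ from the diagonal, the Cauchy-Schwarz inequality gives
\[
[F^k]_B\le(1+k)^K(2kB+1)^{1/2}\rho^k .
\]
Summing over $k$ gives $[(R^{(1)})^{-1}]_B\le C\sqrt B$, with $C$ free of $B$. Fix $B$ so large that $C\sqrt B\cdot2^KLB^{-K}\le1/2$. A Neumann series then gives $[R_p^{-1}]_B\le2C\sqrt B$, which proves the first inequality.

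Let $\sigma_p^2\in[\delta,L]$ be the prediction variance of order $p$. The first column of $R_{p+1}^{-1}$ is $\sigma_p^{-2}(1,-a_{1,p},\ldots,-a_{p,p})'$. This proves the second inequality.

The Durbin-Levinson recursion $a_k(\omega)=a_{k-1}(\omega)-a_{k,k}e^{-ik\omega}\overline{a_{k-1}(\omega)}$ gives $|a_p(\omega)|\ge\prod_{k\le p}(1-|a_{k,k}|)$. Each factor is at least $(1-a_{k,k}^2)/2=\sigma_k^2/(2\sigma_{k-1}^2)\ge\delta/(2L)$. Moreover $\sum_k|a_{k,k}|\le C\sum_kk^{-K}\le C$. Hence the product is bounded away from zero. \hfill$\Box$

\vspace{1em}
The next two lemmas use the product theorem for cumulants \citep[Theorem 2.3.2]{bri81}. Arrange the factors of several products as the rows of a table. The joint cumulant of the products is the sum, over all indecomposable partitions of the table, of the product of the cumulants of the blocks. A partition is indecomposable if its blocks connect all the rows. As $\Ex X_t=0$, only partitions whose blocks have at least two elements contribute.

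\begin{lemma}\label{lem:form}
Suppose Assumptions \ref{as:A} and \ref{as:B} hold.
\begin{itemize}
\item[(i)] $\|\sum_tv_tX_t\|_{2m}\le C|v|_2$ for every nonrandom vector $v$.
\item[(ii)] If $Q=\sum_{s,t}W_{st}X_sX_t$ with $W$ nonrandom, then $\|Q-\Ex Q\|_4\le C(\sum_{s,t}|W_{st}|^2)^{1/2}$. In particular, $\|d_r\|_4\le Cn^{-1/2}$ for $0\le r\le n$.
\end{itemize}
\end{lemma}
\textbf{PROOF}. We may take the coefficients to be real.

(i) For $2\le h\le2m$, H\"older's inequality bounds the $h$th cumulant by $C|v|_h^h\le C|v|_2^h$. Now express the moment of order $2m$ in cumulants.

(ii) Normalize so that $\sum W_{st}^2=1$. It is enough to bound the second and fourth cumulants of $Q$. Fix an indecomposable partition, and fix the differences between the time indices within each block. One free integer remains for each block. Each row contributes a factor $|W|$ that depends on one or two of these integers and has $\ell_2$ norm at most one. Every block meets at least two rows, so every integer occurs in at least two factors. For two or more factors, $\sum_x\prod_i|F_i(x)|\le\prod_i(\sum_xF_i(x)^2)^{1/2}$. Applying this to one integer at a time shows that the sum over the free integers is at most one. The sum over the differences is finite by Assumption \ref{as:B}. The bound on $d_r$ follows because $|\Ex d_r|=r|c(r)|/n$. \hfill$\Box$

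\vspace{1em}
Let $\mathcal E$ be the set of the first $p$ and the last $p$ time points. Define
\[
S(k,u,v)=\sum\big|\cum(d_{r_1},\ldots,d_{r_k},X_{\ell_1},\ldots,X_{\ell_u},X_{t_1},\ldots,X_{t_v})\big|,
\]
where the sum is over all $0\le r_i\le p$, $\ell_i\in\mathcal E$ and $1\le t_i\le n$. Let $S^*(k,u,v)$ be the same sum with the cumulant replaced by the expectation of the product.

\begin{lemma}\label{lem:count}
Suppose Assumptions \ref{as:A} and \ref{as:B} hold, $1\le p\le n$ and $2k+u+v\le2m$. If $k+u+v\ge2$, then
\begin{equation}\label{eq:S}
S(k,u,v)\le\begin{cases}C\varrho^kp^{\lfloor(u+v)/2\rfloor}&u\ge1,\\ C\varrho^{k-1}p^{\lfloor v/2\rfloor}&u=0.\end{cases}
\end{equation}
Further, $S^*(k,u,v)\le C\varrho^{k/2}p^{u/2}n^{v/2}$. In the case $u=v=1$ we have the stronger bound $S^*(k,1,1)\le Cp\,\varrho^{\lceil k/2\rceil}$.
\end{lemma}
\textbf{PROOF}. In a cumulant of order at least two we may replace $d_r$ by $n^{-1}\sum_\tau X_\tau X_{\tau+r}$. Summing over $r$ and $\tau$ is the same as summing over pairs of time points $\tau\le\tau'$ in $\{1,\ldots,n\}$ with $\tau'-\tau\le p$. The table has $k$ such rows of length two and $u+v$ rows of length one.

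Fix an indecomposable partition with $j$ blocks, so that $j\le k+\lfloor(u+v)/2\rfloor$. Fix the differences within each block. We count the possible positions of the blocks. Join two blocks if they contain the two ends of a row. The resulting graph is connected, so it has a spanning tree. If $u\ge1$, take as the root the block containing $\ell_1$, which has at most $2p$ positions. If $u=0$, take any block as the root; it has at most $n$ positions. Given the position of its parent, every other block has at most $p+1$ positions. The count is therefore at most $Cp^j$ if $u\ge1$, and at most $Cnp^{j-1}$ if $u=0$. Summing over the differences by Assumption \ref{as:B} and multiplying by $n^{-k}$ proves (\ref{eq:S}).

It follows from (\ref{eq:S}) that
\begin{equation}\label{eq:gain}
\frac{S(k,u,v)}{\varrho^{k/2}p^{u/2}n^{v/2}}\le\begin{cases}C\varrho^{(k+v)/2}&u\ge1,\\ C\varrho^{(k+v)/2-1}&u=0,\end{cases}
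\end{equation}
and both expressions are bounded. For single variables, $S(1,0,0)\le L/n\le L\varrho$ and $S(0,1,0)=S(0,0,1)=0$. A moment is the sum, over all partitions of the variables into groups, of the product of the cumulants of the groups. The sums over the indices factorize across the groups. This proves the general bound on $S^*$.

Now let $u=v=1$. A group consisting of $h$ of the $d$'s alone contributes at most $C\varrho^{\max(h-1,1)}$. If $X_\ell$ and $X_t$ are in one group together with $h\ge0$ of the $d$'s, this group contributes at most $Cp\varrho^h$. If they are in different groups, each of these must contain at least one $d$. With $h\ge2$ of the $d$'s in total, the two groups contribute at most $C\varrho^{h-1}$. In every case the exponent of $\varrho$ is an integer not less than $h/2$. The total exponent is therefore at least $\lceil k/2\rceil$. \hfill$\Box$

\begin{lemma}\label{lem:ma}
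Let $\{X_t\}$ be Gaussian with $f\in\mathcal F$, and suppose $c(r)=0$ for $|r|>q$, where $1\le q\le n/2$. Put $\mu=\sum_{r=1}^qrc(r)\cos r\omega$. Then $f(\omega)-\Ex I_n(\omega)=2\mu/n$, and
\[
\mathbb P\Big(|I_n(\omega;f)-I_n(\omega)|\ge\frac{\sqrt\delta\,|\mu|}{256\sqrt{Lnq}}\Big)\ge\frac34 .
\]
\end{lemma}
\textbf{PROOF}. The first identity follows from the usual formula for $\Ex I_n(\omega)$. If $t\le q$ and $\tau>n$, then $c(t-\tau)=0$. Therefore
\[
\sqrt n\,\Ex\big[\widehat J_n(\omega;f)\overline{U_q}\big]=\sum_{t=1}^q\sum_{\tau\le0}c(t-\tau)e^{-i(t-\tau)\omega}=\sum_{r=1}^qrc(r)e^{-ir\omega}.
\]
The real part of this sum is $\mu$, and $\Ex|U_q|^2\le Lq$. By the Cauchy-Schwarz inequality, $\|\widehat J_n(\omega;f)\|_2\ge|\mu|/\sqrt{Lnq}$. Also $\|J_n(\omega)\|_2\ge\sqrt\delta$.

Let $Y$ be any complex linear combination of the observations. Its real or its imaginary part is Gaussian with variance at least $\|Y\|_2^2/2$. Hence $\mathbb P(|Y|<\|Y\|_2/16)\le1/8$. Applying this to both factors of $I_n(\omega;f)-I_n(\omega)=\widehat J_n(\omega;f)\overline{J_n(\omega)}$ proves the lemma. \hfill$\Box$

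\end{document}
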